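\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\LC}{L\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hex}{\mathrm{Hex}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Local Cartesian Closure of Homotopy Exact Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg and Moerdijk proved that the homotopy exact completion of a path category with weak homotopy $\Pi$-types is locally cartesian closed. This completion is the bottom level of a tower of $n$-truncated completions, $0 \leq n \leq \infty$. We show that for every finite $n \geq 1$ their hypothesis is necessary as well as sufficient. For path categories with fibrewise sums and natural numbers, we show that the untruncated completion is locally cartesian closed precisely when there are both weak homotopy $\Pi$-types and fibrewise weak countable products. For $n = 0$ we disprove the two expected characterisations. In particular, we construct a path category whose homotopy category has weak dependent products but whose exact completion is not locally cartesian closed. So the criterion of Carboni and Rosolini, in whose proof Emmenegger found a gap, is false for categories with weak finite limits.
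\end{abstract}

\maketitle

\section{Introduction}

The ``homotopy exact completion'' of the title is the category $\Hex(\C)$ which van den Berg and Moerdijk \cite{BM} associate to a path category $\C$. It is the exact completion of the homotopy category $\Ho(\C)$, and for the syntactic category of a type theory it is the category of setoids. Their theorem on function spaces \cite[Theorem 5.10]{BM} says that $\Hex(\C)$ is locally cartesian closed if $\C$ has weak homotopy $\Pi$-types. Our aim is to find the sharp form of this theorem.

The theorem is modelled on a result of Carboni and Rosolini \cite{CR} about categories with finite limits. That result is an equivalence, so one expects a converse here too. One also expects a stronger conclusion, because $\Hex(\C)$ forgets the higher homotopies in $\C$. It is only the first of a sequence of $\infty$-categories
\[ \Hex(\C) = \Hex_0(\C) \subseteq \Hex_1(\C) \subseteq \cdots \subseteq \Hex_\infty(\C), \]
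the last of which contains the entire homotopy theory of $\C$ as a full subcategory. One would like each of these to be locally cartesian closed exactly when $\C$ has weak homotopy $\Pi$-types. We will see that this is true for $0 < n < \infty$ and false at both ends.

The paper is organised as follows. In Section 2 we define $\Hex_n(\C)$ as an $\infty$-category of coherent presheaves. This material is essentially standard, and we prove the little that we need.

In Section 3 we treat finite $n$. Theorem \ref{thm:finite} says that for each finite $n \geq 1$ the completion $\Hex_n(\C)$ is locally cartesian closed if and only if $\C$ has weak homotopy $\Pi$-types. It also contains a converse in the language of \cite{BM}: these $\Pi$-types exist if and only if the ordinary category $\Hex(\C(I))$ is cartesian closed for every object $I$, where $\C(I)$ is the path category of fibrations over $I$.

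In Section 4 we remove the bound on the truncation level. We show that $\Hex_\infty(\C)$ is locally cartesian closed and has countable products if and only if $\C$ has weak homotopy $\Pi$-types and each $\Ho(\C(I))$ has weak countable products (Theorem \ref{thm:infinite}). Moreover, if $\C$ has fibrewise sums and natural numbers, then local cartesian closure by itself forces the countable products to exist (Theorem \ref{thm:necessity}). Some such assumption is needed. Without it we do not have a general criterion for local cartesian closure alone, but we do settle the countable case: there $\Hex_\infty(\C)$ is locally cartesian closed only when $\Ho(\C)$ is a preorder (Theorem \ref{thm:countable}).

In Section 5 we return to $n = 0$, where the following implications are known:
\[ \begin{array}{c} \C \text{ has weak} \\ \text{homotopy $\Pi$-types} \end{array} \Longrightarrow \begin{array}{c} \Hex(\C) \text{ is locally} \\ \text{cartesian closed} \end{array} \Longrightarrow \begin{array}{c} \Ho(\C) \text{ has weak} \\ \text{dependent products.} \end{array} \]
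We show that neither can be reversed (Theorems \ref{thm:first} and \ref{thm:second}). The converse of the second was asserted in \cite{CR} for all categories with weak finite limits. Emmenegger \cite{E1} discovered that the proof does not work in that generality, confirmed the case of genuine finite limits, and gave a correct criterion which quantifies over pseudo-equivalence relations (see also \cite{E2}). We know of no earlier counterexample to the assertion itself.

We should explain how Sections 2--4 relate to recent work on higher exact completions. Coherent objects in $\infty$-toposes are due to Lurie \cite[Appendix A]{SAG}, and exact completions of regular $\infty$-categories, including a hypercomplete version, to Stefanich \cite{St}. Our definition by iterated diagonals extends the one that Awodey and Emmenegger \cite{AE} use for groupoids. Local cartesian closure of the \emph{truncated} objects was proved by Anel \cite{An} for the completion of the category of finite sets, and announced by Anel, Awodey and Barton \cite{AAB} for their effective $\infty$-topos. The most general results we know are those of Maruyama \cite{M1,M2}. He characterises the existence of dependent products of $n$-truncated maps, for finite $n$, by a condition on all $n$-truncated families in the completion. He then derives this condition from weak dependent products when the source is an ordinary regular category with a suitable projective cover. So for ordinary categories Proposition \ref{prop:truncated} below is essentially known, and its proof shares with Maruyama's an induction on the truncation level. What we add is the extension to all path categories together with its converse, the untruncated case, and the counterexamples. The idea that products of Eilenberg--Mac Lane spaces obstruct cartesian closure is, to our knowledge, due to Anel in the case of finite sets.

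\section{Higher homotopy exact completions}

\subsection{Conventions}
We use the terminology of \cite{BM} for path categories, and we assume the axiom of choice. Throughout, $\C$ is a path category, which we take to be small by enlarging the universe if necessary. We write $i: \C \to \Hex(\C)$ for the canonical functor. A category with finite limits is regarded as a path category in which all maps are fibrations and the weak equivalences are the isomorphisms.

Let $\LC$ be the $\infty$-category obtained from $\C$ by inverting the weak equivalences. It has finite limits, the functor $\C \to \LC$ preserves the terminal object and pullbacks along fibrations, and $L(\C(I)) \simeq \LC/I$ \cite[7.5.6, 7.5.18 and 7.6.13]{Ci}. In particular, the homotopy category of $\LC/I$ is $\Ho(\C(I))$.

Let $\PP$ be the $\infty$-topos of presheaves of spaces on $\LC$ \cite{HTT}. We identify objects of $\C$ with representable presheaves, and $\PP/I$ with the presheaves on $\LC/I$. Limits and the truncations $\tau_n$ are computed objectwise, so every map in $\PP$ is the limit of its Postnikov tower. The $0$-truncated objects are the presheaves of sets on $\Ho(\C)$, and $\tau_0 U = \Ho(\C)(-,U)$ for representable $U$. A \emph{cover} is a map which is objectwise surjective on $\pi_0$. Thus maps out of representables lift along covers, and covers are closed under base change, composition and products in any slice.

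For a map $f: A \to B$ in $\PP$ we write $f_T: A_T \to T$ for its base change along a map $T \to B$, and $\Delta f: A \to A \times_B A$ for its diagonal. The right adjoint to $f^*$ is denoted by $\Pi_f$. It preserves limits and commutes with base change. So if $\eta: X \to X'$ is a map over $A$, and $T \to \Pi_f X'$ corresponds to $s: A_T \to X'$, then
\begin{equation} \label{eq:fibre}
T \times_{\Pi_f X'} \Pi_f X \simeq \Pi_{f_T}(A_T \times_{X'} X).
\end{equation}

We will use the following observation without comment. If a full subcategory of $\PP$ is closed under finite limits and contains the representables, then any limit or dependent product which exists in it agrees with the one in $\PP$, as one sees by mapping representables into it. The same holds for presheaves of sets on $\Ho(\C)$.

\subsection{Coherent presheaves}

\begin{defi}
An object of $\PP$ is \emph{cyclic} if it is covered by a representable. A map $f: X \to Y$ is \emph{cyclic} if $X_T$ is cyclic for every representable $T$ over $Y$. It is \emph{$k$-coherent} if $f, \Delta f, \ldots, \Delta^k f$ are cyclic, and \emph{coherent} if this holds for all $k$. An object $X$ is ($k$-)coherent if $X \to 1$ is.
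\end{defi}

\begin{lemm} \label{lem:basic}
\begin{enumerate}
\item[(i)] A cyclic map with cyclic codomain has a cyclic domain. A map with representable codomain is cyclic if and only if its domain is.
\item[(ii)] The $k$-coherent maps contain all maps between representables and are closed under base change and composition.
\item[(iii)] If $gf$ and $\Delta g$ are coherent, then so is $f$.
\item[(iv)] A map is $k$-coherent if all its base changes to representables are.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) If $X \to Y$ is cyclic and $U \to Y$ is a cover by a representable, then $X_U \to X$ is a cover with cyclic domain. If $U \to X$ is a cover, $X \to T \leftarrow T'$ are maps and $U, T, T'$ are representable, then $X \times_T T'$ is covered by the representable $U \times_T T'$.

(ii) The first claim holds because representables are closed under finite limits. For $k = 0$, closure under base change is clear and closure under composition follows from (i). The general case follows by induction: the diagonal of a base change of $f$ is a base change of $\Delta f$, and $\Delta(gf)$ is $\Delta f$ followed by a base change of $\Delta g$.

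(iii) The map $f$ is a base change of $\Delta g$ followed by a base change of $gf$.

(iv) Let $f: X \to Y$. A map from a representable $T$ to the codomain of $\Delta^j f$ lies over a map $T \to Y$, and the resulting base change of $\Delta^j f$ is also a base change of $\Delta^j(f_T)$.
\end{proof}

\begin{defi}
We write $\Hex_\infty(\C)$ for the full subcategory of $\PP$ on the coherent objects, and $\Hex_n(\C)$ for the full subcategory on the $n$-truncated coherent objects.
\end{defi}

By Lemma \ref{lem:basic}, every map between coherent objects is coherent and each $\Hex_n(\C)$ is closed under finite limits. Moreover, $\Hex_\infty(\C)$ contains $\LC$, and $\Hex_\infty(\C(I)) \simeq \Hex_\infty(\C)/I$.

\begin{lemm} \label{lem:trunc}
If $g: X \to A$ is coherent, then so is its $n$-truncation $\tau_n g$ in $\PP/A$, for every $n \geq -2$.
\end{lemm}
\begin{proof}
We use induction on $n$, the case $n = -2$ being trivial. By Lemma \ref{lem:basic}(iv) we may assume that $A$ is representable. For $n \geq -1$ the domain of $\tau_n g$ is covered by $X$, so $\tau_n g$ is cyclic. Any map from a representable $T$ to the codomain of $\Delta \tau_n g$ lifts to $X \times_A X$, and then $(\Delta \tau_n g)_T \simeq \tau_{n-1}((\Delta g)_T)$. This is coherent by the induction hypothesis, so $\Delta \tau_n g$ is coherent.
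\end{proof}

\begin{prop} \label{prop:hexzero}
There is an equivalence $\Hex(\C) \simeq \Hex_0(\C)$ sending $iU$ to $\tau_0 U$.
\end{prop}
\begin{proof}
Let $R \subseteq X \times X$ be an equivalence relation in $\Hex_0(\C)$. The quotient presheaf $X/R$ is cyclic. Any base change of its diagonal to a representable is a base change of the coherent map $R \to X \times X$, so $X/R$ is coherent. Hence $\Hex_0(\C)$ is closed under finite limits and quotients of equivalence relations among presheaves of sets, and therefore also under images. So it is exact, and its regular epis are the objectwise surjections. The objects $\tau_0 U$ belong to it by Lemma \ref{lem:trunc}. They are projective, they cover every object, and they span a copy of $\Ho(\C)$. By \cite[Theorem 16]{CV} this means that $\Hex_0(\C)$ is the exact completion of $\Ho(\C)$, which is $\Hex(\C)$ by \cite[Proposition 3.18]{BM}.
\end{proof}

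From now on we identify these two categories. Thus $\Hex(\C(I))$ is the category of $0$-truncated coherent maps into $I$.

\begin{rema}
As in \cite[Theorem 3.14]{BM}, these completions can be presented by path categories. Choose a simplicial category presenting $\LC$. The injectively fibrant simplicial presheaves on it form a path category presenting $\PP$. Since $\Hex_n(\C)$ is closed under finite limits, those which lie in $\Hex_n(\C)$ form a path category as well.
\end{rema}

\section{$\Pi$-types and the truncated completions}

Recall from \cite[Definition 5.2]{BM} what it means for $\C$ to have \emph{weak homotopy $\Pi$-types}. For all fibrations $Z \to J$ and $\alpha: J \to I$ there should be a fibration $W \to I$ and a map $\mathrm{ev}: \alpha^* W \to Z$ over $J$ with the following property: for every $T \to I$, each map $\alpha^* T \to Z$ over $J$ is fibrewise homotopic to $\mathrm{ev} \circ \alpha^* h$ for some $h: T \to W$ over $I$. It is enough to check this when $T \to I$ is a fibration, as one sees by factoring it and using \cite[Theorem 2.38]{BM}.

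\subsection{Construction of dependent products}

\begin{lemm} \label{lem:weakpi}
The path category $\C$ has weak homotopy $\Pi$-types if and only if $\Pi_\alpha Z$ is cyclic for all maps $Z \to J$ and $\alpha: J \to I$ between representables. In that case $\Pi_\alpha X$ is cyclic for every cyclic $X$ over $J$.
\end{lemm}
\begin{proof}
Up to equivalence, the two maps are fibrations in $\C$. For a fibration $T \to I$, homotopy classes of maps $T \to \Pi_\alpha Z$ in $\PP/I$ correspond to maps $\alpha^* T \to Z$ in $\Ho(\C(J))$. So the property required of $(W, \mathrm{ev})$ says precisely that the corresponding map $W \to \Pi_\alpha Z$ is a cover. For the second statement, note that $\Pi_\alpha$ preserves covers, because $\alpha^*$ preserves representables.
\end{proof}

\begin{prop} \label{prop:truncated}
Suppose $\C$ has weak homotopy $\Pi$-types. If $f: A \to B$ and $g: X \to A$ are coherent and $g$ is $n$-truncated for some finite $n$, then $\Pi_f X \to B$ is coherent and $n$-truncated.
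\end{prop}
\begin{proof}
It is $n$-truncated because $\Pi_f$ preserves limits. We prove coherence by induction on $n$, for all $f$ and $g$ at once. The case $n = -2$ is trivial, so let $n \geq -1$. The induction hypothesis, (\ref{eq:fibre}) and Lemma \ref{lem:basic}(iv) give:
\begin{enumerate}
\item[$(\dagger)$] Dependent products along coherent maps send $(n-1)$-truncated coherent morphisms to coherent morphisms.
\end{enumerate}
In particular, the diagonal of $\Pi_f X \to B$, which is $\Pi_f(\Delta g)$, is coherent. After base change, it remains to show that $\Pi_f X$ is cyclic when $B$ is representable.

In that case $A$ is coherent. Choose a cover $e: U \to A$ by a representable, and note that $e$ is a coherent map. Put $X' = \Pi_e e^* X$ and let $\eta: X \to X'$ be the unit. The diagonal of $X' \to A$ is coherent by $(\dagger)$, so $\eta$ is coherent by Lemma \ref{lem:basic}(iii).

We claim that $\eta$ is $(n-1)$-truncated. This can be checked after base change to a representable $T$ over $A$. Then $e_T$ has a section, and evaluation at this section is a retraction $X'_T \to X_T$ of $\eta_T$. The retraction is $n$-truncated, being a map between $n$-truncated objects of $\PP/T$. So its section $\eta_T$ is $(n-1)$-truncated, as claimed.

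By $(\dagger)$, the map
\[ \Pi_f \eta: \Pi_f X \to \Pi_f X' \simeq \Pi_{fe}(e^* X) \]
is coherent. Its codomain is cyclic by Lemma \ref{lem:weakpi}, since $fe$ is a map between representables and $e^* X$ is cyclic. Hence $\Pi_f X$ is cyclic by Lemma \ref{lem:basic}(i).
\end{proof}

\subsection{The converse}
For a fibration $p: Z \to J$, exponentials in $\Hex(\C)$ can single out those maps $s: J \to Z$ for which a homotopy $ps \simeq 1$ exists. They do not record the homotopy, whereas a $\Pi$-type does. The point of the next proof is that this homotopy can be absorbed into a self-equivalence of $J$.

\begin{prop} \label{prop:converse}
If $\Hex(\C(I))$ is cartesian closed, then $\Pi_\alpha Z$ is cyclic for all maps $p: Z \to J$ and $\alpha: J \to I$ between representables.
\end{prop}
\begin{proof}
Replacing $\C$ by $\C(I)$, we may assume that $I = 1$. Then $\Gamma = \Pi_\alpha Z$ is the fibre of $p^J: Z^J \to J^J$ over the identity. Let $M \subseteq J^J$ be the image of the identity $1 \to J^J$, and let $E \subseteq Z^J$ be the preimage of $M$. The presheaf $\tau_0(Z^J)$ sends $T$ to $\Ho(\C)(T \times J, Z)$, so it is the exponential $(iZ)^{iJ}$, and similarly for $J^J$. Therefore
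\[ \tau_0 E \cong (iZ)^{iJ} \times_{(iJ)^{iJ}} 1 \]
belongs to $\Hex(\C)$. A cover of $\tau_0 E$ by a representable lifts to a cover of $E$, so $E$ is cyclic.

Composition $(s, m) \mapsto s \circ m$ defines a map $\Gamma \times M \to E$ over $M$. Its base change along the cover $1 \to M$ is the identity of $\Gamma$, so it is an equivalence. Hence $\Gamma$ is a retract of $E$, and is cyclic.
\end{proof}

\begin{lemm} \label{lem:down}
Let $1 \leq n \leq \infty$. If $\Hex_n(\C)$ is locally cartesian closed, then every $\Hex(\C(I))$ is cartesian closed.
\end{lemm}
\begin{proof}
Write $\tau_\infty I = I$. The object $\tau_n I$ lies in $\Hex_n(\C)$ by Lemma \ref{lem:trunc}. Since $n \geq 1$, the map $I \to \tau_n I$ has simply connected fibres, so base change along it is an equivalence on $0$-truncated objects of the slices \cite[Lemma 7.2.1.13]{HTT}. This equivalence preserves coherence. It also reflects it, by Lemma \ref{lem:basic}(iv), because every map from a representable to $\tau_n I$ lifts to $I$. So $\Hex(\C(I))$ is the category of $0$-truncated objects in the cartesian closed $\infty$-category $\Hex_n(\C)/\tau_n I$, and these objects are closed under exponentials.
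\end{proof}

\begin{theo} \label{thm:finite}
For a path category $\C$ the following are equivalent:
\begin{enumerate}
\item $\C$ has weak homotopy $\Pi$-types.
\item $\Hex(\C(I))$ is cartesian closed for every object $I$.
\item $\Hex(\C(I))$ is locally cartesian closed for every object $I$.
\item $\Hex_n(\C)$ is locally cartesian closed for some finite $n \geq 1$.
\item $\Hex_n(\C)$ is locally cartesian closed for every finite $n \geq 0$.
\end{enumerate}
They all hold if $\Hex_\infty(\C)$ is locally cartesian closed.
\end{theo}
\begin{proof}
Proposition \ref{prop:truncated} gives (1) $\Rightarrow$ (5). By Lemma \ref{lem:weakpi}, property (1) passes from $\C$ to $\C(I)$, so the case $n = 0$ gives (1) $\Rightarrow$ (3). The implications (5) $\Rightarrow$ (4) and (3) $\Rightarrow$ (2) are trivial, and (2) $\Rightarrow$ (1) follows from Proposition \ref{prop:converse} and Lemma \ref{lem:weakpi}. Lemma \ref{lem:down} gives (4) $\Rightarrow$ (2) and the last statement.
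\end{proof}

\section{The untruncated completion}

\subsection{Countable products}

\begin{defi}
We say that $\C$ has \emph{fibrewise weak countable products} if every sequence $(X_m)$ of objects in any $\C(I)$ has a weak product in $\Ho(\C(I))$. Since $\pi_0$ preserves products, this is the same as saying that the product of the $X_m$ in $\PP/I$ is cyclic.
\end{defi}

\begin{prop} \label{prop:products}
The path category $\C$ has fibrewise weak countable products if and only if $\Hex_\infty(\C)$ has countable products.
\end{prop}
\begin{proof}
$\Rightarrow$: We show by induction on $k$ that, for every representable $I$, the product in $\PP/I$ of a sequence of coherent maps $g_m: X_m \to I$ is $k$-coherent. For $k = 0$, cover each $X_m$ by a representable $U_m$. The product of the $U_m$ over $I$ is cyclic, and it covers the product of the $X_m$. For the induction step, consider a base change of the diagonal of the product to a representable $T$. This is a product in $\PP/T$ of base changes of the coherent maps $\Delta g_m$, so the induction hypothesis applies to it.

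$\Leftarrow$: The product of the $X_m$ in $\PP/I$ is the pullback of $\prod_m X_m \to \prod_m I$ along the diagonal. So it is coherent, and in particular cyclic.
\end{proof}

\begin{theo} \label{thm:infinite}
For a path category $\C$ the following are equivalent:
\begin{enumerate}
\item $\C$ has weak homotopy $\Pi$-types and fibrewise weak countable products.
\item $\Hex_\infty(\C)$ is locally cartesian closed and has countable products.
\end{enumerate}
\end{theo}
\begin{proof}
In view of Theorem \ref{thm:finite} and Proposition \ref{prop:products}, it remains to deduce local cartesian closure from (1). Let $g: X \to A$ and $f: A \to B$ be maps between coherent objects. Since $g$ is the limit of its Postnikov tower,
\[ \Pi_f X \simeq \lim\nolimits_n \Pi_f(\tau_n g). \]
Each term is coherent by Lemma \ref{lem:trunc} and Proposition \ref{prop:truncated}. The limit of a tower is the equaliser of two endomorphisms of the product of its terms, so $\Pi_f X$ is coherent by Proposition \ref{prop:products}.
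\end{proof}

\begin{exam}
Topological spaces, with Hurewicz fibrations and homotopy equivalences, form a path category with weak homotopy $\Pi$-types \cite{E2}. A fibre product of countably many Hurewicz fibrations over $I$ is again one, so the theorem applies.
\end{exam}

\subsection{Abelian groups}
We now show that the countable products are more than a convenience. The reason is that a single coherent object can store a whole sequence of abelian groups as its homotopy groups, and a function space then retrieves their product.

\begin{prop} \label{prop:groups}
Suppose $\Hex_\infty(\C)$ is locally cartesian closed. Then for every sequence $G_1, G_2, \ldots$ of abelian groups in $\Hex(\C(I))$, the product presheaf $\prod_m G_m$ belongs to $\Hex(\C(I))$.
\end{prop}
\begin{proof}
As $\Hex_\infty(\C(I)) \simeq \Hex_\infty(\C)/I$, we may assume that $I = 1$. Put
\[ K(G_\bullet) = \prod_{m \geq 1} K(G_m, m), \]
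where the pointed Eilenberg--Mac Lane spaces are formed objectwise. The base point $1 \to K(G_\bullet)$ is a cover. So $K(G_\bullet)$ is cyclic, and each base change of its diagonal to a representable $T$ is the product of $T$ with
\[ \Omega K(G_\bullet) \simeq G_1 \times K(G_{\bullet + 1}). \]
It follows by induction on $k$, for all sequences at once, that $K(G_\bullet)$ is $k$-coherent. So it is coherent.

By Theorem \ref{thm:finite} the category $\Hex(\C)$ is cartesian closed, so it contains the abelian group $R_m$ of additive endomorphisms of $G_m$. Let $M$ be the object of pointed maps $K(R_\bullet) \to K(G_\bullet)$. It is the fibre of the map $K(G_\bullet)^{K(R_\bullet)} \to K(G_\bullet)$ which evaluates at the base point, so it is coherent by assumption. Hence $\tau_0 M$ lies in $\Hex(\C)$.

An element of $(\tau_0 M)(T)$ is a homotopy class of pointed maps between the restrictions of $K(R_\bullet)$ and $K(G_\bullet)$ to $\LC/T$. On $\pi_m$ it induces a homomorphism from the restriction of $R_m$ to that of $G_m$, which we can evaluate at $1 \in R_m(T)$. This defines a natural map $\rho: \tau_0 M \to \prod_m G_m$. Conversely, elements $g_m \in G_m(T)$ determine homomorphisms $r \mapsto r(g_m)$ between these restrictions, and hence a pointed map. This defines a natural map $\sigma: \prod_m G_m \to \tau_0 M$ with $\rho\sigma = 1$. So $\prod_m G_m$ is the equaliser of $\sigma\rho$ and the identity of $\tau_0 M$, and lies in $\Hex(\C)$.
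\end{proof}

To pass from groups to arbitrary objects we use a familiar fact of constructive algebra, namely that a set embeds into the free abelian group on it.

\begin{lemm} \label{lem:embed}
In a locally cartesian closed pretopos with a natural numbers object, every object $U$ is the equaliser of two maps, not necessarily additive, between abelian groups.
\end{lemm}
\begin{proof}
We first embed $U$ into an abelian group, arguing in the internal logic. The finite lists in $U$ form an object $\sum_{m \in \NN} U^{\{j \, : \, j < m\}}$. Identifying lists which differ by a permutation gives a commutative monoid, and we let $G$ be its Grothendieck group. Suppose $u, v \in U$ have the same image in $G$. Then there is a list $l$ such that the lists $a = (u, l)$ and $b = (v, l)$, indexed by $\{0, \ldots, m\}$, satisfy $a_j = b_{\pi(j)}$ for some permutation $\pi$. By the pigeonhole principle and the decidability of equality on $\NN$, there is a least $p \geq 1$ with $\pi^p(0) = 0$. Since $a_j = b_j$ for $j \neq 0$, induction shows that $u = b_{\pi^q(0)}$ for $1 \leq q \leq p$. Hence $u = b_0 = v$, and $U \to G$ is monic.

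Every mono in a pretopos is regular \cite[A1.4.9]{Jo}, so $U$ is the equaliser of two maps $G \to Q$. Now compose these with an embedding of $Q$ into an abelian group.
\end{proof}

\begin{theo} \label{thm:necessity}
Suppose every $\C(I)$ is homotopy extensive and has a homotopy natural numbers object, in the sense of \cite[Section 4]{BM}. Then $\Hex_\infty(\C)$ is locally cartesian closed if and only if $\C$ has weak homotopy $\Pi$-types and fibrewise weak countable products.
\end{theo}
\begin{proof}
One direction is contained in Theorem \ref{thm:infinite}. For the other, suppose that $\Hex_\infty(\C)$ is locally cartesian closed. By Theorem \ref{thm:finite}, $\C$ has weak homotopy $\Pi$-types and each $\Hex(\C(I))$ is locally cartesian closed. The latter category is also a pretopos with a natural numbers object, by \cite[Theorem 4.10 and Proposition 4.14]{BM}.

Let $(X_m)$ be a sequence in $\C(I)$. By Lemma \ref{lem:embed}, each $iX_m$ is the equaliser of two maps $G_m \to H_m$ between abelian groups in $\Hex(\C(I))$. Then $\prod_m iX_m$ is the equaliser of two maps $\prod_m G_m \to \prod_m H_m$, so it lies in $\Hex(\C(I))$ by Proposition \ref{prop:groups}. It is therefore covered by some $iW$, and $W$ is a weak product of the $X_m$ in $\Ho(\C(I))$.
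\end{proof}

\subsection{Countable path categories}
The next result needs no sums or natural numbers. It is reminiscent of Freyd's theorem that small complete categories are preorders.

\begin{theo} \label{thm:countable}
Suppose $\Ho(\C)(1, W)$ is countable for every object $W$. Then $\Hex_\infty(\C)$ is locally cartesian closed if and only if $\Ho(\C)$ is a preorder with Heyting implication.
\end{theo}
\begin{proof}
Suppose that $\Hex_\infty(\C)$ is locally cartesian closed, but that there are two distinct parallel maps into some object $X$ of $\Ho(\C)$. Then the twist map $\sigma$ of $iX \times iX$ is not the identity. Since $\Hex(\C)$ is cartesian closed and has finite limits, it contains the automorphism group of $iX \times iX$, the centraliser of $\sigma$ in this group, and the centre $G$ of this centraliser. The abelian group $G$ has the distinct global elements $1$ and $\sigma$, so a product of countably many copies of $G$ has uncountably many. By Proposition \ref{prop:groups} this product is covered by some $iW$, which contradicts the assumption. So $\Ho(\C)$ is a preorder.

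A preorder with finite meets is locally cartesian closed precisely when it has implication. So it remains to show that $\Hex_\infty(\C) \simeq \Ho(\C)$ whenever $\Ho(\C)$ is a preorder. In that case the two projections $X \times X \to X$ are homotopic for every $X$. Hence all mapping spaces in $\LC$ are empty or contractible, and $\LC \simeq \Ho(\C)$. Let $e: U \to X$ be a cover of a coherent object by a representable, and choose a cover $V \to U \times_X U$ by a representable. Then $\Delta e$ lifts to a map $U \to V$. This map is an equivalence, as there is also a map $V \to U$. So $\Delta e$ is again a cover of a coherent object by a representable. By induction all iterated diagonals of $e$ are covers, and $e$ is an equivalence by Whitehead's theorem.
\end{proof}

\begin{exam}
\begin{enumerate}
\item For the Boolean algebra of finite and cofinite subsets of $\NN$, the untruncated completion is locally cartesian closed, although countable meets need not exist. So the assumption in Theorem \ref{thm:necessity} cannot simply be dropped.
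\item Let $\C$ be the syntactic category of Martin-L\"of type theory with $\Pi$-types and a two-element type. Then $\Hex_n(\C)$ is locally cartesian closed for all finite $n$, but not for $n = \infty$.
\item The same holds for the category of partitioned assemblies, whose exact completion is the effective topos \cite{RR}. Indeed, a map $W \to \ZZ/2$ sends elements with the same realizer to the same value. As there are only countably many realizers, no $W$ can cover a product of countably many copies of $\ZZ/2$, and Proposition \ref{prop:groups} applies.
\end{enumerate}
\end{exam}

\section{Counterexamples for the ordinary completion}

In this section we show that Theorem \ref{thm:finite}(4) cannot be extended to $n = 0$, and that the criterion of \cite{CR} fails for homotopy categories. Both examples are instances of one construction.

\subsection{Weak dependent products}
Let $\HH$ be a category with weak finite limits and let $y$ be its Yoneda embedding. Given maps $Z \to J \to I$ in $\HH$, we define a presheaf $D$ on $\HH$ by
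\[ D(T) = \{ \, (x, s) \, : \, x: T \to I, \ \ s: yT \times_{yI} yJ \to yZ \text{ over } yJ \, \}. \]
A \emph{weak dependent product} is an object $W$ with an element of $D(W)$ of which every element of $D$ is a restriction.

This is a reformulation of the notion from \cite{CR}, as recalled in \cite[Section 3]{E2}. Indeed, if $V$ is a weak pullback of $T$ and $J$ over $I$, then $yV$ covers $yT \times_{yI} yJ$. So $s$ is the same thing as a map $V \to Z$ over $J$ which is \emph{determined by projections}, meaning that it identifies any two maps into $V$ which are identified by both projections.

If $\HH$ is the homotopy category of a path category, we may take for $V$ the homotopy pullback $T \times^h_I J$. A map out of $V$ is then determined by projections if and only if its composites with the two maps
\begin{equation} \label{eq:kernel}
V \times^h_{T \times J} V \rightrightarrows V
\end{equation}
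are homotopic.

\subsection{Eventually constant sequences of groupoids}
Let $\A_0 \subseteq \A_1$ be classes of countable groups, each containing the trivial group and closed under isomorphisms and fibre products. Let $\G_j$ be the category of groupoids which have fewer than $\beth_\omega$ arrows and whose automorphism groups lie in $\A_j$. It contains the terminal groupoid and is closed under pullbacks and path groupoids. So it is a path category, with the isofibrations as fibrations and the equivalences as weak equivalences, and its homotopy relation is natural isomorphism. Each of its objects is equivalent to a sum of one-object groupoids $BA$, and homotopy classes of maps $BK \to BA$ are conjugacy classes of homomorphisms $K \to A$.

\begin{defi}
The objects of $\C[\A_0, \A_1]$ are the sequences $(X_n)_{n \in \NN}$ in $\G_1$ which are eventually constant, with eventual value in $\G_0$. The morphisms are the eventually constant sequences of functors. Fibrations and weak equivalences are defined termwise.
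\end{defi}

This is a path category, because it is the increasing union of the path categories $\G_1^N \times \G_0$ along inclusions which preserve all the structure. Homotopies and homotopy pullbacks are given termwise. For $X$ in $\G_1$ we write $X[N]$ for the sequence which is $X$ at place $N$ and empty elsewhere.

\begin{lemm} \label{lem:pair}
Suppose that the groups in $\A_0$ are abelian, and that each $A \in \A_1$ has a homomorphism to some $A' \in \A_0$ with the following properties. For all homomorphisms $x: A \to I_0$ and $Z_0 \to J_0 \to I_0$ with $Z_0, J_0, I_0 \in \A_0$:
\begin{enumerate}
\item[(a)] $x$ factors uniquely through $A'$;
\item[(b)] every homomorphism $A \times_{I_0} J_0 \to Z_0$ over $J_0$ which is invariant under conjugation by $A$ factors through a homomorphism $A' \times_{I_0} J_0 \to Z_0$ over $J_0$.
\end{enumerate}
Then the homotopy category of $\C[\A_0, \A_1]$ has weak dependent products.
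\end{lemm}
\begin{proof}
First consider maps $Z \to J \to I$ in $\Ho(\G_1)$ and the associated presheaf $D$ on $\Ho(\G_1)$. The objects in (\ref{eq:kernel}) commute with sums in $T$, so $D$ sends sums to products. Let $W$ be the sum of the groupoids $BA$ over all pairs $(A, d)$, where $A$ runs through representatives of the isomorphism classes in $\A_1$ and $d \in D(BA)$. If $\lambda < \beth_\omega$ is an infinite bound on the sizes of $I$, $J$ and $Z$, there are at most $2^\lambda$ such pairs, so $W$ lies in $\G_1$. Together with the tautological element of $D(W)$, it is a weak dependent product.

We claim that if $I$, $J$ and $Z$ lie in $\G_0$, then the summands with $A \in \A_0$ suffice. For this we show that every $(x, s) \in D(BA)$ is the restriction of an element of $D(BA')$. We may take $I$, $J$ and $Z$ to be skeletal. Then $x$ is a homomorphism $A \to I_0$, where $BI_0$ is a component of $I$. Let $BJ_k$ be the components of $J$ over $BI_0$, and put $N_k = A \times_{I_0} J_k$. Since $I_0$ and $J_k$ are abelian, we have
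\[ (yBA \times_{yI} yJ)(BK) = \coprod\nolimits_k \mathrm{Hom}(K, N_k)/A, \]
where $A$ acts on $N_k$ by conjugation in the first coordinate. Both this presheaf and $yZ$ send sums to products. So by the Yoneda lemma, $s$ amounts to a choice, for each $k$, of a component $BZ_k$ of $Z$ over $BJ_k$ and an $A$-invariant homomorphism $N_k \to Z_k$ over $J_k$. The same description applies to $A'$, which acts trivially. The claim now follows from (a) and (b).

Finally, let $Z \to J \to I$ be maps in $\C[\A_0, \A_1]$, and let $D_n$ be the presheaf on $\Ho(\G_1)$ associated to their $n$th terms. As (\ref{eq:kernel}) is computed termwise, $D(T)$ is the set of eventually constant sequences of elements of the sets $D_n(T_n)$. Choose a weak dependent product $W_n$ for each $n$. By the claim, for all large $n$ we can choose the same one, and choose it in $\G_0$. This gives an object $W$ and an element of $D(W)$. Any element of $D(T)$ is termwise a restriction of it along maps $T_n \to W_n$, and these maps can be chosen to be eventually constant. So $W$ is a weak dependent product.
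\end{proof}

\subsection{The two examples}

\begin{theo} \label{thm:first}
There is a path category $\C$ without weak homotopy $\Pi$-types such that $\Hex(\C)$ is locally cartesian closed.
\end{theo}
\begin{proof}
Let $\C = \C[\A_0, \A_1]$, where $\A_1$ consists of the countable torsion-free abelian groups and $\A_0$ of the countable $\QQ$-vector spaces. Lemma \ref{lem:pair} applies with $A' = A \otimes \QQ$, because $(A \times_{I_0} J_0) \otimes \QQ \cong A' \times_{I_0} J_0$. So $\Ho(\C)$ has weak dependent products.

All groups involved are abelian, so $\Ho(\G_j)$ is the category of families of fewer than $\beth_\omega$ groups from $\A_j$. This category has finite limits, which are computed by limits of index sets and of groups, in the same way for $j = 0$ and $j = 1$. Hence $\Ho(\C)$ has finite limits. Regarded as a path category, $\Ho(\C)$ has weak homotopy $\Pi$-types, and its homotopy exact completion is $\Hex(\C)$ by \cite[Proposition 3.18]{BM}. So $\Hex(\C)$ is locally cartesian closed by Theorem \ref{thm:finite}.

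Now let $I = B\QQ$, and let $J$ be the contractible groupoid with object set $\QQ$. Let $\alpha: J \to I$ send the arrow $q \to q'$ to $q' - q$, and let $Z = J \times \{0, 1\}$. Regarding these as constant sequences, we have fibrations $Z \to J \to I$ in $\C$. Suppose $(W, \mathrm{ev})$ is a weak homotopy $\Pi$-type for them, and choose $N$ with $W_N \in \G_0$.

Let $T = B\ZZ[N]$, mapping to $I$ by the inclusion. The $N$th term of $\alpha^* T$ has object set $\QQ$, and its components are the cosets of $\ZZ$. So the characteristic function of $\ZZ$ defines a map $m: \alpha^* T \to Z$ over $J$. Let $h: T \to W$ be any map over $I$, and let $w \in W_N$ be the object it picks out. The homomorphism $\mathrm{Aut}(w) \to \QQ$ is a nonzero map of $\QQ$-vector spaces, so it is surjective. Hence the objects $(w, q)$ of $\alpha^* W_N$ are all isomorphic, and $\mathrm{ev} \circ \alpha^* h$ takes only one value in $\{0, 1\}$. It is therefore not homotopic to $m$, a contradiction.
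\end{proof}

\begin{theo} \label{thm:second}
There is a path category $\C$ such that $\Ho(\C)$ has weak dependent products, but its exact completion $\Hex(\C)$ is not locally cartesian closed.
\end{theo}
\begin{proof}
Let $\C = \C[\A_0, \A_1]$, where $\A_1$ consists of the groups which embed into a finite power of the symmetric group $S_3$, and $\A_0$ of the abelian groups among these. So $\A_0$ is the class of finite abelian groups of exponent dividing $6$.

We check that Lemma \ref{lem:pair} applies with $A' = A/[A,A]$. This group lies in $\A_0$, and (a) is clear. The Sylow subgroups of $A$ are abelian, so every nilpotent quotient of $A$ is abelian. Hence $[A, [A,A]] = [A,A]$. The kernel of the surjection $A \times_{I_0} J_0 \to A' \times_{I_0} J_0$ is $[A,A] \times 0$. An $A$-invariant homomorphism kills $[A,[A,A]] \times 0$, which is this kernel, so (b) holds. Therefore $\Ho(\C)$ has weak dependent products.

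Consider the constant sequences $I = B(\ZZ/2)$ and $Y = B(\ZZ/3)$, and the map $\alpha: 1 \to iI$ in $\Hex(\C)$. The maps $(1,1)$ and $(1,-1)$ define a map $Y + Y \to Y \times Y$. Its image in $iY \times iY$ relates two maps into $Y$ if they agree up to sign on each component of each term. This is an equivalence relation, and we let $Q$ be its quotient in $\Hex(\C)$. We show that $\Pi_\alpha Q$ does not exist in $\Hex(\C)$.

If it did, its elements at $T$ would be the pairs consisting of a map $x: iT \to iI$ and a map $\xi: iT \times_{iI} 1 \to Q$. Since it would be covered by some $iW$, all these pairs would be restrictions of a single pair $(x', \xi')$ at $W$. Choose $N$ with $W_N \in \G_0$. Put $T = BS_3[N]$ and $P = B(\ZZ/3)[N]$, let $x: T \to I$ be the sign, and let $j: P \to T$ be the inclusion.

A homomorphism into $S_3$ has trivial sign if and only if it lands in $\ZZ/3$, and two homomorphisms into $\ZZ/3$ are conjugate in $S_3$ if and only if they agree up to sign. So $iT \times_{iI} 1$ is the image of $iP \to iT$, and the composite $iP \to iY \to Q$ induces a map $\xi: iT \times_{iI} 1 \to Q$. By construction, $\xi(j) \in Q(P)$ is the class of the identity of $\ZZ/3$.

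Let $h: T \to W$ be a map along which $(x', \xi')$ restricts to $(x, \xi)$. The automorphism groups of $W_N$ are abelian and $\ZZ/3 = [S_3, S_3]$, so $hj$ factors through $1[N]$. Hence $\xi(j) = \xi'(hj)$ is the restriction of the unique element of $Q(1[N])$, which means that it is the class of the zero endomorphism of $\ZZ/3$. This is a contradiction, since $0 \neq \pm 1$ in $\ZZ/3$.
\end{proof}

\begin{rema}
The category $\Ho(\C)$ in Theorem \ref{thm:second} has genuine finite products, so adding these to the hypotheses does not save the criterion of \cite{CR}. The theorem of van den Berg and Moerdijk is not affected, as they prove it directly. Only the alternative derivation mentioned in \cite[Remark 5.11]{BM} relies on that criterion.
\end{rema}

\end{document}
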